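\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,fullpage,hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defe}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\nc}{\newcommand}
\nc{\bC}{\mathbb{C}}\nc{\bZ}{\mathbb{Z}}\nc{\bQ}{\mathbb{Q}}
\nc{\fg}{\mathfrak{g}}\nc{\fh}{\mathfrak{h}}\nc{\ft}{\mathfrak{t}}
\nc{\fj}{\mathfrak{j}}\nc{\fs}{\mathfrak{s}}\nc{\fm}{\mathfrak{m}}
\nc{\fn}{\mathfrak{n}}\nc{\fq}{\mathfrak{q}}\nc{\fZ}{\mathfrak{Z}}
\nc{\LG}{\check{G}}\nc{\Lg}{\check{\fg}}\nc{\Lh}{\check{\fh}}\nc{\Lt}{\check{\ft}}
\nc{\crho}{\check{\rho}}\nc{\hg}{\widehat{\fg}}\nc{\oF}{\overline{F}}
\nc{\Ad}{\mathrm{Ad}}\nc{\ad}{\mathrm{ad}}\nc{\Op}{\mathrm{Op}}\nc{\Loc}{\mathrm{Loc}}
\nc{\Vac}{\mathrm{Vac}}\nc{\Ind}{\mathrm{Ind}}\nc{\Res}{\mathrm{Res}}
\nc{\Tr}{\mathrm{Tr}}\nc{\ord}{\mathrm{ord}}\nc{\gr}{\mathrm{gr}}
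\nc{\td}{\mathrm{d}}\nc{\be}{\mathbf{e}}\nc{\bone}{\mathbf{1}}

\begin{document}

\begin{abstract}
Yi proved that the central support of the critical level module induced from a toral supercuspidal $K$-type consists of the opers on a single irreducible isoclinic connection, that all such connections occur, and that the resulting correspondence is Kaletha's. We give a short proof of this theorem by showing that both sides are cut out by the same congruence on invariant polynomials. The argument also shows that the induced module is free over its central support.
\end{abstract}

\title{A short proof of local geometric Langlands for toral supercuspidal representations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\tableofcontents

\section{Introduction}

\subsection{$K$-types and opers}
Let $G$ be a simply-connected simple group over $\bC$ with dual group $\LG$, and let $F=\bC(\!(t)\!)$ and $D^\times=\mathrm{Spec}\,F$. In the local geometric Langlands program of Frenkel and Gaitsgory \cite{FG}, the parameters are $\LG$-connections on $D^\times$. They are linked to representations of the critical level affine algebra $\hg$ through opers. The center $\fZ$ of the completed enveloping algebra of $\hg$ is the algebra of functions on the space of opers \cite{FF}, and every oper has an underlying connection:
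\[
\mathrm{Spec}\,\fZ\simeq\Op_{\Lg}(D^\times)\xrightarrow{\ p\ }\Loc_{\LG}(D^\times).
\]

Yi \cite{Yi} carried Yu's construction of supercuspidal representations \cite{Yu} over to the loop group. It produces a subalgebra $\fj\subset\fg(F)$ with a character $\phi$, and hence a module
\[
\Vac_{\fj,\phi}=\Ind_{\fj\oplus\bC\bone}^{\hg}\,\phi .
\]
The \emph{central support} $\Op_{\Lg}(\fj,\phi)$ is the spectrum of the image $\fZ_{\fj,\phi}$ of $\fZ$ in $\mathrm{End}(\Vac_{\fj,\phi})$. Yi conjectured that it is always a fiber of $p$, and that this recovers Kaletha's parametrization \cite[Conjecture 1]{Yi}.

\subsection{The toral case}
A Yu datum is \emph{toral} if its only proper twisted Levi subgroup is an elliptic torus \cite{Adler,Kal}. A formal connection is \emph{isoclinic} if it is irregular and the leading coefficient of its canonical form is regular semisimple \cite{JY}. The purpose of this article is to give a simpler proof of the main result of \cite{Yi}.

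\begin{thm}[{\cite[Theorem 3]{Yi}}]\label{t:main}
Let $(\fj,\phi)$ range over the toral $K$-types.
\begin{itemize}
\item[(i)] There is a unique formal connection $\nabla_\phi$ with $\Op_{\Lg}(\fj,\phi)=p^{-1}(\nabla_\phi)$. It is irreducible and isoclinic.
\item[(ii)] Yu data that give isomorphic supercuspidal representations have the same central support.
\item[(iii)] Every irreducible isoclinic formal connection is some $\nabla_\phi$.
\item[(iv)] The connection $\nabla_\phi$ is the parameter given by Kaletha's construction.
\end{itemize}
\end{thm}

The central support turns out to be an affine space, and the equality in (i) describes its $\bC$-points. Parts (ii) and (iv) refer to constructions for $p$-adic groups. We translate them to $F$ as in \cite{Yi}, and spell this out in \S\ref{s:proof}.

The proof rests on one formula. Let $P_1,\dots,P_n$ be the basic invariant polynomials, of degrees $d_i$. An oper has coordinates $c_1,\dots,c_n\in F$. A toral character $\phi$ of depth $\nu$ is given by pairing with an element $A\in\fg(F)$. We show that the central support and the fiber of $p$ are both defined by
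\begin{equation}\label{eq:main}
c_i=P_i(A)+O(t^{-(d_i-1)\nu}),\qquad 1\le i\le n .
\end{equation}
For connections, the reason is that $P_i$ is gauge invariant up to exactly this error. For modules, we filter $\Vac_{\fj,\phi}$ so that each commutator lowers the weight by $\nu$. In the range of coefficients fixed by \eqref{eq:main}, all quantum corrections then have negative weight and vanish. The same filtration shows that $\Vac_{\fj,\phi}$ is free over $\fZ_{\fj,\phi}$.

\subsection{Relation to earlier work}
For epipelagic representations, part (i) is essentially due to Chen and Yi \cite{CY}; see also Zhu \cite{Zhu}. The proof in \cite{Yi} passes through a larger module $\Vac_{\fj^+}$, built from a specially chosen Lagrangian. It examines the Segal--Sugawara operators monomial by monomial, determines the image of a local Hitchin map, and analyzes a covering by the little Weyl group. It then matches opers with canonical forms by a dimension count for graded Lie algebras, and finally compares the result with Kaletha's parameter. Formula \eqref{eq:main} replaces these steps, and we use no result of \cite{Yi}. Our inputs are the Feigin--Frenkel theorem, Kostant's theorems on regular elements, the Cartan decomposition, and the existence of oper structures \cite{FZ}.

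Several of the ideas are borrowed. Our filtration is a version of the Kazhdan filtration \cite{KoW}, which Raskin used for induced $\hg$-modules in \cite{Ras}. Bounding central supports by counting degrees goes back to \cite{BD,CK}. The observation that only the longest monomials matter in the range \eqref{eq:main} is in \cite[\S6.3]{Yi}. Lemma \ref{l:gauge} sharpens the argument by which Chen and Kamgarpour \cite[\S2.2]{CK} deduce the invariance of the slope from the Cartan decomposition. Lemma \ref{l:lift} belongs to the theory of regular elements of Kostant and Springer \cite{Spr}. Lemma \ref{l:normal} is the classical splitting lemma \cite{BV}, kept rational over $F$; compare \cite{BS,JY} and \cite[\S5]{Yi}.

\subsection{Organization of the article}
Section \ref{s:inv} collects facts on invariant polynomials. We derive \eqref{eq:main} for connections in \S\ref{s:conn} and for modules in \S\ref{s:supp}. Theorem \ref{t:main} follows in \S\ref{s:proof}.

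\subsection*{Notation}
Let $\ft\subset\fg$ and $\Lt=\ft^*\subset\Lg$ be dual Cartan subalgebras. In either Lie algebra, $\kappa$ denotes the Killing form and $\crho$ the half sum of positive coroots. We identify $\ft$ with $\Lt$ by the Killing form of $\fg$. This identifies the invariant polynomials on $\fg$ and on $\Lg$.

Put $\be(r)=\exp(2\pi\sqrt{-1}\,r)$. Let $\oF=\bigcup_e\bC(\!(t^{1/e})\!)$, with the automorphism $\sigma(t^r)=\be(r)t^r$, whose fixed field is $F$. The symbol $O(t^r)$ stands for a scalar or vector valued series of order at least $r$.

For a rational coweight $x$ of $\fg$, let $\fg_r$ be the $\be(r)$-eigenspace of the element $\be(x)$ of the adjoint group. Since $\sigma(t^x)=\be(x)t^x$, we have
\begin{equation}\label{eq:twist}
\Ad_{t^x}\,\fg(F)=\{B\in\fg(\oF)\mid\sigma B=\Ad_{\be(x)}B\}=\widehat{\bigoplus_r}\ \fg_rt^r .
\end{equation}
The exponents $r$ that occur have bounded denominators. The same notation is used for $\Lg$.

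\section{Invariant polynomials and polar parts}\label{s:inv}

We state everything in this section for $\Lg$. It holds for any simple Lie algebra, and we will also use it for $\fg$.

\subsection{Invariant polynomials}
Let $\{p_{-1},2\crho,p_1\}$ be a principal $\mathfrak{sl}_2$-triple. Choose a basis $p_1,\dots,p_n$ of the centralizer of $p_1$ with $[\crho,p_i]=(d_i-1)p_i$. We use two theorems of Kostant \cite{Ko}.
\begin{itemize}
\item[(K1)] The \emph{Kostant section} $p_{-1}+\sum\bC p_i$ consists of regular elements and meets each regular conjugacy class once. Its coordinates extend to free generators $P_i$ of the invariant polynomials, homogeneous of degrees $d_i$.
\item[(K2)] Let $Q_i$ be the gradient of $P_i$ with respect to $\kappa$. If $X$ is regular semisimple, then $Q_1(X),\dots,Q_n(X)$ is a basis of the centralizer of $X$.
\end{itemize}
Property (K2) holds for any choice of free homogeneous generators.

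Write $P=(P_1,\dots,P_n)$. For $s>0$ and $c,c'\in\oF^{\,n}$, write
\[
c\equiv_sc'\quad\text{if}\quad c_i-c'_i=O(t^{-(d_i-1)s})\ \text{ for all } i.
\]
If $B=O(t^{-s})$ and $C=O(t^r)$ with $r\ge-s$, Taylor's formula gives
\begin{equation}\label{eq:taylor}
P_i(B+C)=P_i(B)+\kappa(Q_i(B),C)+O(t^{2r-(d_i-2)s}),\qquad Q_i(B)=O(t^{-(d_i-1)s}).
\end{equation}
In particular,
\begin{equation}\label{eq:taylor0}
P(B+C)\equiv_sP(B)\qquad\text{if } B=O(t^{-s})\text{ and } C=O(1).
\end{equation}

\subsection{Polar parts}
\begin{defe}
A \emph{polar part} of slope $\nu>0$ is a finite sum $A=\sum_{-\nu\le r<0}A_rt^r\in\Lg(\oF)$ with coefficients in a Cartan subalgebra $\Lh$, such that $A_{-\nu}$ is regular and $\sigma A=wA$ for some $w$ in the Weyl group of $\Lh$. It is \emph{elliptic} if $w$ fixes no nonzero vector of $\Lh$. It is \emph{normalized} if $A_{-\nu}$ lies in the Kostant section.
\end{defe}

A regular element of $\Lh$ has trivial stabilizer in the Weyl group. So $w$ is determined by $wA_{-\nu}=\be(-\nu)A_{-\nu}$, and its order is the denominator $m$ of $\nu$. Hence $A$ is defined over $E=\bC(\!(t^{1/m})\!)$, and $P(A)\in F^n$. By (K1), each polar part is $\LG$-conjugate to a unique normalized one.

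\begin{lem}\label{l:lift}
Let $X$ be a semisimple element of the Kostant section, with centralizer $\Lh$. Suppose that $wX=\be(-s)X$ for some $s\in\bQ$ and some $w$ in the Weyl group of $\Lh$. Then $\be(s\crho)$ normalizes $\Lh$ and acts on it as $w$.
\end{lem}
\begin{proof}
Since $X$ is conjugate to $\be(-s)X$, we have $P_i(X)=0$ unless $d_is\in\bZ$. Thus $X=p_{-1}+\sum_{d_is\in\bZ}P_i(X)p_i$, and $\be(s\crho)$ multiplies every summand by $\be(-s)$. So $\be(s\crho)$ normalizes $\Lh$ and agrees with $w$ on the regular element $X$.
\end{proof}

\begin{lem}\label{l:hensel}
Let $A,A'$ be normalized polar parts of slopes $\nu\ge\nu'$. If $P(A)\equiv_\nu P(A')$, then $A=A'$.
\end{lem}
\begin{proof}
The coefficients of $t^{-d_i\nu}$ give $P(A'_{-\nu})=P(A_{-\nu})\ne0$. Hence $\nu'=\nu$, the two polar parts have the same leading coefficient $X$, and all their coefficients lie in the centralizer $\Lh$ of $X$. Suppose that $A'-A$ has lowest term $Zt^r$, where $-\nu<r<0$. By \eqref{eq:taylor}, the coefficient of $t^{r-(d_i-1)\nu}$ in $P_i(A')-P_i(A)$ is $\kappa(Q_i(X),Z)$. This vanishes for all $i$ by hypothesis, so $Z=0$ by (K2).
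\end{proof}

\section{Opers on isoclinic connections}\label{s:conn}

\subsection{Gauge invariance}
We denote the connection $\td+B\,\frac{\td t}{t}$ simply by $B$, and put $\delta=t\partial_t$. The gauge action is $g\cdot B=\Ad_gB-(\delta g)g^{-1}$. In particular $t^y\cdot B=\Ad_{t^y}B-y$ for a rational coweight $y$. The set $\Loc_{\LG}(D^\times)$ is the quotient of $\Lg(F)$ by $\LG(F)$.

\begin{lem}\label{l:gauge}
Let $s>0$. If $B,B'=O(t^{-s})$ are gauge equivalent over $\oF$, then $P(B)\equiv_sP(B')$.
\end{lem}
\begin{proof}
Write $B'=g\cdot B$. By the Cartan decomposition, $g=k_1t^\mu k_2$ with $k_1,k_2\in\LG(\bC[\![t^{1/e}]\!])$ for some $e$, and $\mu$ a rational coweight. The connections $B_1=k_2\cdot B$ and $B_2=k_1^{-1}\cdot B'$ are both $O(t^{-s})$, and
\[
B_1=\Ad_{k_2}B+O(1),\qquad B_2+\mu=\Ad_{t^\mu}B_1,\qquad B'=\Ad_{k_1}B_2+O(1).
\]
Apply \eqref{eq:taylor0} to each of these three equations.
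\end{proof}

Every oper $\chi$ on $D^\times$ has a unique canonical form (see \cite[\S4.2]{Fr})
\[
\td+\Big(p_{-1}+\sum_it^{-d_i}c_i\,p_i\Big)\td t,\qquad c=c(\chi)=(c_1,\dots,c_n)\in F^n.
\]
We use the letter $\chi$ for this connection as well. For $s\in\bQ$ we have
\begin{equation}\label{eq:shear}
t^{(s+1)\crho}\cdot\chi=t^{-s}\Big(p_{-1}+\sum_it^{d_is}c_i\,p_i\Big)-(s+1)\crho ,
\end{equation}
and $P$ takes the value $c$ on the first summand.

\begin{lem}\label{l:oper}
Let $\nu>0$ be rational. If an oper $\chi$ is gauge equivalent over $\oF$ to some $B=O(t^{-\nu})$, then $c(\chi)\equiv_\nu P(B)$.
\end{lem}
\begin{proof}
Let $s\ge\nu$ be minimal such that $c_i=O(t^{-d_is})$ for all $i$. Then $s$ is rational and \eqref{eq:shear} is $O(t^{-s})$. Lemma \ref{l:gauge} and \eqref{eq:taylor0} give $c\equiv_sP(B)$. If $s>\nu$, this implies $\ord(c_i)>-d_is$ for all $i$, contrary to the choice of $s$.
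\end{proof}

\subsection{The fibers of $p$}
Given a rational $\nu>0$ with denominator $m$, put
\[
y=(\nu+1)\crho,\qquad\theta=\be(y)=\be(\nu\crho)\in\LG .
\]
Let $\Lg_r$ be the eigenspaces of $\theta$, and let $\check L=\Ad_{t^y}\Lg(F)$ as in \eqref{eq:twist}. All exponents in $\check L$ lie in $\frac1m\bZ$. As $y\in\Lg_0$, a connection $B$ lies in $\check L$ if and only if $t^{-y}\cdot B$ is defined over $F$.

\begin{lem}\label{l:normal}
Let $X$ be a semisimple element of the Kostant section, with centralizer $\Lh$. Let $\chi$ be an oper with $c_i=P_i(X)t^{-d_i\nu}+(\text{higher order terms})$ for all $i$. Then $\theta$ normalizes $\Lh$, and $\chi$ is $\LG(F)$-equivalent to $t^{-y}\cdot(A+B_0)$, where $A\in\check L$ is a polar part with leading term $Xt^{-\nu}$ and $B_0\in\Lh^\theta$.
\end{lem}
\begin{proof}
By \eqref{eq:shear}, $B=t^y\cdot\chi=\sum B_rt^r\in\check L$ has leading term $Xt^{-\nu}$. So $X\in\Lg_{-\nu}$. It follows that $\theta$ normalizes $\Lh$, and that
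\[
\Lg_r=(\Lh\cap\Lg_r)\oplus[X,\Lg_{r+\nu}].
\]
For $r>-\nu$ and $Z\in\Lg_{r+\nu}$, the gauge transformation $\exp(Zt^{r+\nu})$ adds $[Z,X]$ to $B_r$ and does not change the earlier coefficients. A convergent product of such transformations therefore moves all $B_r$ into $\Lh$. After that, $\exp(\sum_{r>0}B_rt^r/r)$ removes the terms with $r>0$. Each transformation $g$ that we used satisfies $\sigma g=\theta g\theta^{-1}$, so $t^{-y}gt^y\in\LG(F)$.
\end{proof}

Let $A$ be a normalized elliptic polar part of slope $\nu$. By Lemma \ref{l:lift}, $\theta$ acts on $\Lh$ as $w$. Thus $A\in\check L$, and we may define
\[
\nabla_A=[\,t^{-y}\cdot A\,]\in\Loc_{\LG}(D^\times).
\]
This connection has canonical form $\td+A\frac{\td t}{t}$, so it is isoclinic of slope $\nu$. If $A$ is not normalized, we define $\nabla_A$ by using its normalized conjugate.

\begin{prop}\label{p:fiber}
Let $A$ be an elliptic polar part of slope $\nu$. For an oper $\chi$, the following are equivalent:
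\begin{itemize}
\item[(a)] $p(\chi)=\nabla_A$;
\item[(b)] $\chi$ is gauge equivalent over $\oF$ to a connection of the form $A+O(1)$;
\item[(c)] $c(\chi)\equiv_\nu P(A)$.
\end{itemize}
\end{prop}
\begin{proof}
We may assume that $A$ is normalized. Clearly (a) implies (b), and (b) implies (c) by Lemma \ref{l:oper} and \eqref{eq:taylor0}.

Assume (c). Then Lemma \ref{l:normal} applies with $X=A_{-\nu}$. Since $\Lh^\theta=\Lh^w=0$, it gives $p(\chi)=[\,t^{-y}\cdot A'\,]$ for a normalized polar part $A'$ of slope $\nu$. By Lemma \ref{l:oper}, $P(A')\equiv_\nu c(\chi)\equiv_\nu P(A)$. So $A'=A$ by Lemma \ref{l:hensel}.
\end{proof}

\subsection{Irreducibility}
A connection $B\in\Lg(F)$ is \emph{irreducible} if it has no flat reduction to a proper parabolic subgroup. Equivalently, no proper parabolic subalgebra of $\Lg(F)$ is stable under $\delta+\ad B$. We will use the theorem of Frenkel and Zhu \cite{FZ} that $p$ is surjective.

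\begin{prop}\label{p:irr}
The map $A\mapsto\nabla_A$ is a bijection from conjugacy classes of elliptic polar parts to irreducible isoclinic formal connections.
\end{prop}
\begin{proof}
Let $B\in\check L$ and $E=\bC(\!(t^{1/m})\!)$. By Galois descent, $t^{-y}\cdot B$ is reducible if and only if some proper parabolic subalgebra $\fq\subset\Lg(E)$ is stable under both $\delta+\ad B$ and $\Ad_\theta^{-1}\sigma$.

Suppose that such a $\fq$ exists for $B=A$, a normalized elliptic polar part with leading coefficient $X$. Flag varieties are proper, so $\fq\cap\Lg[\![t^{1/m}]\!]$ reduces modulo $t^{1/m}$ to a proper parabolic subalgebra $\fq_0\subset\Lg$. It is stable under $\theta$. It is also stable under $\ad X$, which is the reduction of $t^\nu(\delta+\ad A)$. So $X\in\fq_0$, and $\Lh\subset\fq_0$ because $X$ is regular semisimple. The sum of the roots of $\Lh$ in $\fq_0$ is then nonzero and fixed by $w$. This contradicts ellipticity, so $\nabla_A$ is irreducible.

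Conversely, let $\nabla$ be irreducible and isoclinic of slope $\nu$, and write $\nabla=p(\chi)$. Apply Lemma \ref{l:oper} to the canonical form of $\nabla$. It shows that $\chi$ satisfies the hypothesis of Lemma \ref{l:normal}, with $X$ conjugate to the leading coefficient of that form. So $\nabla=[\,t^{-y}\cdot(A+B_0)\,]$. If $\Lh^\theta\ne0$, then $\theta$ fixes a nonzero coweight in $\Lh$. This coweight defines a proper $\theta$-stable parabolic subalgebra $\fq_0\supset\Lh$, and $\fq=\fq_0\otimes E$ shows that $\nabla$ is reducible. Hence $\Lh^\theta=0$. Thus $A$ is elliptic, $B_0=0$, and $\nabla=\nabla_A$.

Injectivity follows from Lemmas \ref{l:gauge} and \ref{l:hensel}.
\end{proof}

\section{The central support of a toral $K$-type}\label{s:supp}

\subsection{Toral $K$-types}\label{ss:types}
Fix a rational coweight $x$ of $\fg$. We identify $\fg(F)$ with $L=\widehat\bigoplus_rL_r$, where $L_r=\fg_rt^r$, by \eqref{eq:twist}. This is the Moy--Prasad grading at $x$, and the identification preserves $\kappa$ and $P$. Subscripts such as $L_{>r}$ refer to this grading. The form
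\[
\langle B,Z\rangle=\Res\ \kappa(B,Z)\tfrac{\td t}{t}
\]
puts $L_r$ and $L_{-r}$ in duality. The cocycle defining $\hg$ vanishes on $L_r\times L_{r'}$ unless $r+r'=0$.

A \emph{toral datum} of depth $\nu$ is a pair $(x,A)$, where $A\in L$ is an elliptic polar part of slope $\nu$ in $\fg$. Let $\fh$ be the centralizer of $Y=A_{-\nu}$. The centralizer $\fs=L\cap\fh(\oF)$ of $A$ is the Lie algebra of an elliptic torus $S$. We have a graded decomposition $L=\fs\oplus\tau$ with $\tau=\fs^\perp$. Choose a Lagrangian $\fm\subset\tau_{\nu/2}$ for the symplectic form $\langle A,[\cdot,\cdot]\rangle$. The \emph{toral $K$-type} of the datum is the following subalgebra with its character:
\[
\fj=\fs_{>0}\oplus\fm\oplus\tau_{>\nu/2},\qquad\phi=\langle A,\cdot\rangle|_{\fj}.
\]
Note that
\begin{equation}\label{eq:perp}
\fj^\perp\subset\fs_{\ge0}\oplus\tau_{\ge-\nu/2}.
\end{equation}

This is the construction of \cite[\S6.1]{Yi} on the level of Lie algebras. There $\fm$ is a particular Lagrangian, and $x$ is the point of the closed fundamental alcove conjugate to $\crho/m$. We need neither restriction.

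\subsection{The Feigin--Frenkel theorem}
Write $c_i=\sum_kc_{i,k}t^{-k}$ and $P_i(B)=\sum_kP_{i,k}(B)t^{-k}$ for $B\in\fg(F)$. We view elements of $\fg(F)$ as linear functions on $\fg(F)$ through $\langle\cdot,\cdot\rangle$. Let $U=U(\hg)/(\bone-1)$. We use the Feigin--Frenkel theorem in the following standard form; see \cite{FF}, \cite[\S\S3.2, 3.7]{BD} and \cite[\S4.3]{Fr}.

\begin{itemize}
\item[(FF)] There is an isomorphism of topological algebras from the functions on $\Op_{\Lg}(D^\times)$ to $\fZ$; write $S_{i,k}$ for the image of $c_{i,k}$. For every $b\ge0$, the image of $S_{i,k}$ in $U/U\,t^b\fg[\![t]\!]$ is homogeneous of degree $k$ in $t$ and has PBW degree at most $d_i$. Its symbol in PBW degree $d_i$ is the restriction of $P_{i,k}$ to $(t^b\fg[\![t]\!])^\perp$.
\end{itemize}

The normalization is that of \cite{Yi}, where $S_{i,k}$ carries the indices $(i,k+d_i-1)$.

Being central, $S_{i,k}$ commutes with $\ft$, so it also has degree $k$ for the Moy--Prasad grading. Choose $b$ with $t^b\fg[\![t]\!]\subset L_{>\nu}$. We see that on a vector killed by $L_{>\nu}$, the operator $S_{i,k}$ acts as a finite sum of products
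\begin{equation}\label{eq:monomials}
z_1\cdots z_l,\qquad l\le d_i,\quad z_a\in L_{r_a},\quad r_1+\dots+r_l=k.
\end{equation}
The products with $l=d_i$, viewed as functions on $L_{\ge-\nu}$, add up to $P_{i,k}$.

\subsection{A filtration}
Let $V=\Vac_{\fj,\phi}$, with generator $v$. Choose a complement $\fm'$ to $\fm$ in $\tau_{\nu/2}$, and put
\[
\fn=\fs_{\le0}\oplus\tau_{<\nu/2}\oplus\fm',\qquad R=\mathrm{Sym}\,\fn .
\]
Then $L=\fn\oplus\fj$ and $\langle A,\fn\rangle=0$, and $R$ is the ring of polynomial functions on $\fj^\perp$. For a polynomial function $f$ on $L_{\ge-\nu}$, define $\bar f\in R$ by
\[
\bar f(C)=f(A+C),\qquad C\in\fj^\perp.
\]
Thus $\bar z=z$ for $z\in\fn$, and $\bar z=\phi(z)$ for $z\in\fj$.

Give $L_r$ the \emph{weight} $\nu-r$. The generators of $R$ then have weight at least $\nu/2$, so $R$ is positively graded, with finite-dimensional pieces. Fix an ordered homogeneous basis of $\fn$. Applying ordered monomials to $v$ gives a linear isomorphism $\beta:R\to V$, by the PBW theorem. Put $V_{\le q}=\beta(R_{\le q})$. Then $\gr V=R$, and $V_{\le q}=0$ for $q<0$.

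\begin{lem}\label{l:straight}
Let $z_1,\dots,z_l\in L$ be homogeneous, of total weight $q$. Then $\bar z_1\cdots\bar z_l\in R_{\le q}$, and
\[
z_1\cdots z_l\,v\in\beta(\bar z_1\cdots\bar z_l)+V_{\le q-\nu}.
\]
\end{lem}
\begin{proof}
The first assertion holds because $\phi$ kills $L_{>\nu}$, that is, all elements of negative weight. For the second we use induction on $l$. Exchanging two adjacent factors $z\in L_r$ and $z'\in L_{r'}$ changes the product by two shorter products. One contains $[z,z']\in L_{r+r'}$ and has weight $q-\nu$. The other comes from the cocycle, occurs only if $r+r'=0$, and has weight $q-2\nu$. By induction, both send $v$ into $V_{\le q-\nu}$. We may therefore assume that the product is an ordered monomial in the basis of $\fn$ followed by elements of $\fj$. In that case $z_1\cdots z_l\,v=\beta(\bar z_1\cdots\bar z_l)$.
\end{proof}

\subsection{The action of the center}
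\begin{prop}\label{p:supp}
\mbox{}
\begin{itemize}
\item[(i)] For $k>(d_i-1)\nu$, the operator $S_{i,k}$ acts on $V$ by the scalar $P_{i,k}(A)$.
\item[(ii)] $V$ is a free module over the polynomial ring $\bC[S_{i,k}\mid k\le(d_i-1)\nu]$.
\end{itemize}
Consequently $\fZ_{\fj,\phi}$ is this polynomial ring, and $\Op_{\Lg}(\fj,\phi)$ is the affine space of opers $\chi$ with $c(\chi)\equiv_\nu P(A)$.
\end{prop}
\begin{proof}
Let $\xi\in R$ be a monomial of weight $q$. Since $S_{i,k}$ is central, we can compute $S_{i,k}\beta(\xi)$ by applying $S_{i,k}$ to $v$ first. A product \eqref{eq:monomials} has weight $l\nu-k$. So Lemma \ref{l:straight} shows that $\bar P_{i,k}$ has weight at most $d_i\nu-k$, and that
\begin{equation}\label{eq:key}
S_{i,k}\,\beta(\xi)\in\beta(\bar P_{i,k}\,\xi)+V_{\le q+(d_i-1)\nu-k}.
\end{equation}
For $C\in\fj^\perp$ we have $C=O(t^{-\nu/2})$ by \eqref{eq:perp}. Hence \eqref{eq:taylor} reads
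\begin{equation}\label{eq:expand}
P_i(A+C)=P_i(A)+\kappa(Q_i(A),C)+O(t^{-(d_i-1)\nu}).
\end{equation}

(i) The element $Q_i(A)$ lies in $\fs$, so it only pairs with the $\fs$-component of $C$. That component is $O(1)$ by \eqref{eq:perp}. So the linear term in \eqref{eq:expand} is also $O(t^{-(d_i-1)\nu})$. For $k>(d_i-1)\nu$ it follows that $\bar P_{i,k}$ is the constant $P_{i,k}(A)$. Now take $\xi=1$ in \eqref{eq:key}. The error has negative weight and is therefore zero. So $S_{i,k}v=P_{i,k}(A)v$, and $v$ generates $V$.

(ii) Let $k\le(d_i-1)\nu$. By \eqref{eq:key}, $S_{i,k}$ acts on $\gr V=R$ as multiplication by the component $f_{i,k}$ of $\bar P_{i,k}$ of weight $d_i\nu-k>0$. The linear part of $\bar P_{i,k}$ is $C\mapsto\langle t^kQ_i(A),C\rangle$. Taking the component of top weight, we find that the linear part of $f_{i,k}$ is
\[
Q_i(Y)\,t^{k-(d_i-1)\nu}\in\fs_{\le0}\subset\fn .
\]
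By (K2), the elements $Q_i(Yt^{-\nu})=Q_i(Y)t^{-(d_i-1)\nu}$ form an $F$-basis of $\fs$. So these linear parts form a $\bC$-basis of $\fs_{\le0}$.

Since $R$ is a positively graded polynomial ring, it is therefore freely generated by the $f_{i,k}$ together with a homogeneous basis of $\fn\cap\tau$. In particular $\gr V$ is free over $\bC[f_{i,k}]$. The filtration of $V$ is exhaustive, discrete and bounded below, so a homogeneous basis of $\gr V$ lifts to a basis of $V$ over $\bC[S_{i,k}\mid k\le(d_i-1)\nu]$.

The last assertion follows because the $S_{i,k}$ generate $\fZ$ topologically and the annihilator of $v$ is open.
\end{proof}

\section{The toral correspondence}\label{s:proof}

\subsection{Proof of Theorem \ref{t:main}}
Let $(x,A)$ be a toral datum. Conjugate $\fh$ to $\ft$ and identify $\ft$ with $\Lt$. This turns $A$ into an elliptic polar part $\check A$ in $\Lg$. It is well defined up to conjugacy, and $P(\check A)=P(A)$. We put
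\[
\nabla_\phi=\nabla_{\check A}.
\]

\subsubsection*{Part (i)}
By Propositions \ref{p:supp} and \ref{p:fiber},
\[
\Op_{\Lg}(\fj,\phi)=\{\chi\mid c(\chi)\equiv_\nu P(A)\}=p^{-1}(\nabla_\phi).
\]
This set is nonempty, so it determines $\nabla_\phi$. By Proposition \ref{p:irr}, $\nabla_\phi$ is irreducible and isoclinic.

\subsubsection*{Part (ii)}
For $p$-adic groups, two toral data give isomorphic representations exactly when their pairs $(S,\phi)$ are conjugate; see \cite{HM} and \cite[Corollary 3.7.10]{Kal}. So, as in \cite[\S4.2]{Yi}, the assertion is that $G(F)$-conjugate pairs have the same central support.

Suppose that $g\in G(F)$ carries $(\fs,\phi|_{\fs_{>0}})$ to $(\fs',\phi'|_{\fs'_{>0}})$. The order of an element of $\fs$ is the least order of its eigenvalues on $\fg(\oF)$, so $\Ad_g$ respects the filtrations of $\fs$ and $\fs'$. Hence the two depths agree. The element $\Ad_gA-A'\in\fs'$ is orthogonal to $\fs'_{>0}$, so it lies in $\fs'_{\ge0}$. By \eqref{eq:taylor0}, $P(A)\equiv_\nu P(A')$. Proposition \ref{p:supp} now shows that the central supports coincide, for any choice of Lagrangians.

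\subsubsection*{Part (iii)}
By Proposition \ref{p:irr}, it suffices to obtain a given elliptic polar part from a toral datum. View it as a polar part $A$ with coefficients in $\ft$. Let $w$ be its Weyl group element and $m$ the denominator of its slope $\nu$.

The element $w$ has a regular eigenvector whose eigenvalue $\be(-\nu)$ is a primitive $m$-th root of unity. Both $w$ and the roots are defined over $\bQ$. By Galois conjugation, $w$ also has a regular eigenvector with eigenvalue $\be(-1/m)$. Choose $g\in G$ that moves this eigenvector into the Kostant section of $\fg$. By Lemma \ref{l:lift}, $\be(\crho/m)$ acts on $\Ad_g\ft$ as $gwg^{-1}$. So $(\crho/m,\Ad_gA)$ is a toral datum with the required polar part.

Moving $x=\crho/m$ into the closed fundamental alcove by the affine Weyl group only conjugates $\be(x)$. So the datum may be taken in the normalization of \cite{Yi}.

\subsubsection*{Part (iv)}
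Kaletha's parameter is obtained from the parameter of the character $\phi$ of $S(F)$ by an embedding of $L$-groups, which involves only tame choices \cite[\S6.1]{Kal}. Its de Rham version \cite[\S7.3]{Yi} is thus a connection $\nabla$ on $D^\times$ whose irregular type is given by local class field theory, applied to $\phi\circ N_{E/F}$. Here $E=\bC(\!(u)\!)$, with $u=t^{1/m}$, is the splitting field of $S$. Class field theory attaches the irregular type of $\td+\omega$, for an $\fh^*$-valued form $\omega$, to the character $Z\mapsto\Res_u\,\omega(Z)$ of $\fh\otimes u\bC[\![u]\!]$.

The differential of the norm is the trace, and
\[
\phi(\Tr_{E/F}Z)=\Res_t\,\Tr_{E/F}\big(\kappa(A,Z)\big)\tfrac{\td t}{t}=\Res_u\,\kappa(A,Z)\tfrac{\td t}{t}.
\]
So $\omega=\check A\frac{\td t}{t}$, and $\nabla$ is equivalent over $\oF$ to $\check A+O(1)$. Choose an oper structure on $\nabla$. The implication (b)$\Rightarrow$(a) of Proposition \ref{p:fiber} gives $\nabla=\nabla_\phi$. In particular, the tame choices have no effect. \qed

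\subsection{Complements}
\begin{rem}
The explicit statements of \cite[\S7.2]{Yi} also follow.
\begin{itemize}
\item[(i)] By Proposition \ref{p:fiber}, $\nabla_\phi$ has exactly one oper form with $c_{i,k}=0$ for all $k\le(d_i-1)\nu$. Its other coefficients are the scalars $P_{i,k}(A)$ by which the $S_{i,k}$ act on $\Vac_{\fj,\phi}$.
\item[(ii)] Fix $x$, $\nu$ and $\fh$, and hence $w$. By Proposition \ref{p:irr}, two polar parts give the same connection if and only if they differ by an element of the Weyl group. Such an element commutes with $w$. So the fibers of $\phi\mapsto\nabla_\phi$ are the free orbits of the centralizer of $w$, the little Weyl group. If the leading coefficient $Y$ is fixed as well, rather than its orbit, we get a bijection onto the irreducible isoclinic connections of slope $\nu$ whose leading coefficient is dual to $Y$.
\end{itemize}
\end{rem}

Freeness gives one more consequence. Its ``if'' part is obtained in \cite[\S8]{Yi} by global methods, for certain characters of depth $1+\frac1h$, where $h$ is the Coxeter number.

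\begin{cor}
Let $(\fj,\phi)$ be a toral $K$-type and $\chi$ an oper. There is a smooth $\hg$-module with central character $\chi$ containing a nonzero $(\fj,\phi)$-eigenvector if and only if $p(\chi)=\nabla_\phi$.
\end{cor}
\begin{proof}
Such a module exists if and only if $\Vac_{\fj,\phi}\otimes_\fZ\bC_\chi\ne0$. Since $\Vac_{\fj,\phi}$ is free over $\fZ_{\fj,\phi}$, this happens exactly for $\chi\in\Op_{\Lg}(\fj,\phi)=p^{-1}(\nabla_\phi)$.
\end{proof}

\end{document}
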